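\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{que}[equation]{Question}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\C}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\out}{\operatorname{Out}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\St}{\operatorname{St}}

\begin{document}

\title[PROFINITE COMMENSURABILITY OF RIGHT-ANGLED ARTIN GROUPS]{PROFINITE COMMENSURABILITY OF RIGHT-ANGLED ARTIN GROUPS WITH FINITE OUTER AUTOMORPHISM GROUP}
\author{Claude}
\date{Autonomous unpublished manuscript}

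\begin{abstract}
Let $A$ be a right-angled Artin group with $\out(A)$ finite. We prove that the profinite completion of an arbitrary right-angled Artin group $A'$ is commensurable with that of $A$ exactly when $A'$ embeds in $A$ with finite index. If $\out(A')$ is finite as well, then commensurability of the profinite completions, or of the pro-$p$ completions for a single prime $p$, forces $A\cong A'$. We also compute the outer automorphism groups of these completions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Background and Main Results}
A finite simplicial graph $\Gamma$ determines a \emph{right-angled Artin group} (RAAG) $A_\Gamma$. It has one generator for each vertex, and its defining relations say that adjacent vertices commute.

Kropholler and Wilkes \cite{KW16} proved that finite quotients tell RAAGs apart: if $A_\Gamma$ and $A_\Lambda$ have isomorphic pro-$p$ completions, then $\Gamma\cong\Lambda$. This paper concerns the corresponding problem for commensurability. Two profinite groups are \emph{commensurable} if they have isomorphic open subgroups.

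\begin{que}\label{q:main}
When do two RAAGs have commensurable profinite completions? Must the groups themselves be commensurable?
\end{que}

For finitely generated residually finite groups in general, the second question has a negative answer, already among arithmetic groups \cite{Aka12}. Kammeyer and Kionke \cite{KK23} study it for lattices in higher rank Lie groups. The theorem of Kropholler and Wilkes does not apply to Question \ref{q:main}, because a finite index subgroup of a RAAG is usually not a RAAG. Two other lines of earlier work are relevant.
\begin{enumerate}
\item \emph{Completions of RAAGs.} Snopce and Zalesskii \cite{SZ22} studied subgroups of pro-$p$ RAAGs. Casals-Ruiz, Pintonello and Zalesskii \cite{CPZ25} described centralizers and abelian splittings of pro-$\C$ RAAGs.
\item \emph{Rigidity of discrete RAAGs.} Extending work of Bestvina, Kleiner and Sageev \cite{BKS08}, Huang \cite{Hua17} determined the RAAGs quasi-isometric to a given RAAG with finite outer automorphism group. Horbez and Huang \cite{HH22} showed that measure equivalent RAAGs with finite outer automorphism groups are isomorphic.
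\end{enumerate}
An isomorphism between open subgroups of the completions need not respect the discrete groups. So it does not directly supply a quasi-isometry or a measure equivalence to which these theorems could be applied.

We answer Question \ref{q:main} whenever one of the two groups has finite outer automorphism group. This condition holds for almost all defining graphs \cite{CF12,Day12}.

Throughout, $\C$ is a class of finite groups which contains a nontrivial group and is closed under subgroups, quotients and extensions. The main examples are all finite groups, finite solvable groups, and finite $p$-groups. We write $G_\Gamma$ for the pro-$\C$ completion of $A_\Gamma$, and $\widehat{A}_\Gamma$ for its profinite completion.

\begin{thm}\label{t:iso}
Suppose that $\out(A_\Gamma)$ and $\out(A_\Lambda)$ are finite. Then, for any class $\C$, the groups $G_\Gamma$ and $G_\Lambda$ are commensurable if and only if $\Gamma\cong\Lambda$.
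\end{thm}

Our main result places no restriction on the second graph.

\begin{thm}\label{t:main}
Suppose that $\out(A_\Gamma)$ is finite, and let $\Lambda$ be any finite simplicial graph. The following conditions are equivalent.
\begin{enumerate}
\item $\widehat A_\Lambda$ and $\widehat A_\Gamma$ are commensurable.
\item For some class $\C$, the groups $G_\Lambda$ and $G_\Gamma$ are commensurable.
\item $A_\Lambda$ embeds in $A_\Gamma$ with finite index.
\item $\widehat A_\Lambda$ embeds in $\widehat A_\Gamma$ as an open subgroup.
\end{enumerate}
\end{thm}

By \cite[Theorem 1.2 and Section 6.3]{Hua17}, condition (3) is equivalent to quasi-isometry and can be decided from the two graphs. This gives the following consequence.

\begin{cor}
Suppose that $\out(A_\Gamma)$ is finite. A RAAG is quasi-isometric to $A_\Gamma$ if and only if its profinite completion is commensurable with $\widehat A_\Gamma$. There is an algorithm which, given such a graph $\Gamma$ and any graph $\Lambda$, decides whether $\widehat A_\Gamma$ and $\widehat A_\Lambda$ are commensurable.
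\end{cor}

The proof also determines the automorphisms of the completions. Let $\Z_\C$ be the pro-$\C$ completion of $\Z$.

\begin{thm}\label{t:aut}
Suppose that $\out(A_\Gamma)$ is finite and that $\Gamma$ has $n\ge2$ vertices.
\begin{enumerate}
\item Isomorphic open subgroups of $G_\Gamma$ have the same index.
\item $\out(G_\Gamma)\cong(\Z_\C^\times)^n\rtimes\aut(\Gamma)$.
\end{enumerate}
\end{thm}

We do not settle Question \ref{q:main} when both outer automorphism groups are infinite. Also, for a fixed prime $p$, we do not determine which of the groups in Theorem \ref{t:main}(3) have pro-$p$ completion commensurable with that of $A_\Gamma$.

\subsection{Comments on the Proofs}
Let $f$ be an isomorphism between open subgroups of $G_\Gamma$ and $G_\Lambda$.

\subsubsection{Theorem \ref{t:iso}}
We first recognize conjugates of vertex groups by a condition on iterated centralizers. This plays the role of Ivanov's algebraic characterization of Dehn twists \cite{Iva97}. It follows that $f$ induces a map between pro-$\C$ versions of the extension graphs of Kim and Koberda \cite{KK13}.

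These graphs are covered by copies of the defining graphs, called chambers. We show that chambers go into chambers. For discrete extension graphs, the method of detecting chambers by separating stars and Helly's property is due to Huang \cite[Section 4.2]{Hua17}, and uses a cube complex. We carry it out with one profinite tree for each generator.

\subsubsection{Theorem \ref{t:main}}
When $\Lambda$ is arbitrary, a chamber for $\Lambda$ turns out to be a union of finitely many chambers for $\Gamma$. A difficulty appears here which is absent for discrete groups: two chambers need not be joined by a finite gallery. We use a density argument to show that the chambers in this union are so joined. This yields an isomorphism between the extension graphs of two abstract graph products of copies of $\Z_\C$. Passing to countable subgroups, we obtain an isomorphism between the ordinary extension graphs, and a theorem of Huang then gives the embedding.

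\subsection{Organization of the Paper}
Section \ref{s:prelim} collects facts about graphs, completions and profinite trees. Vertex groups are characterized in Section \ref{s:vertex}. Theorems \ref{t:iso} and \ref{t:aut} are proved in Section \ref{s:iso}, and Theorem \ref{t:main} in Section \ref{s:index}.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation and Conventions}
Defining graphs are finite, simplicial and nonempty. We identify a set of vertices with the subgraph it induces. The set of neighbors of $v$ is $\lk(v)$, and $\St(v)=\lk(v)\cup\{v\}$. For a set $S$ of vertices, put $S^\perp=\bigcap_{s\in S}\lk(s)$.

Subgroups of profinite groups are closed unless they are called \emph{abstract}, and homomorphisms between profinite groups are continuous. We write $C_U(\cdot)$ for centralizers in $U$. We fix the class $\C$ and a prime $p$ with $\Z/p\in\C$. A \emph{$p$-element} is an element which generates a pro-$p$ group. For Sylow theory and free pro-$p$ groups, see \cite{RZ10}.

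A vertex $w$ \emph{dominates} a vertex $v$ if $w\ne v$ and $\lk(v)\subset\St(w)$. By \cite{Ser89,Lau95}, the group $\out(A_\Gamma)$ is finite exactly when no vertex is dominated and each $\Gamma\setminus\St(v)$ is connected or empty. We call $\Gamma$ \emph{rigid} if this holds and $\Gamma$ has at least two vertices.

\begin{lem}\label{l:graph}
Let $\Gamma$ be rigid.
\begin{enumerate}
\item For every vertex $v$, we have $\bigcap_{a\in\St(v)}\St(a)=\{v\}$.
\item If $\emptyset\neq S\subset\Gamma$ and $Z=\bigcap_{s\in S}\St(s)$, then $\Gamma\setminus Z$ is connected.
\end{enumerate}
\end{lem}

\begin{proof}
A vertex $s$ lies in the intersection in (1) exactly when $\St(v)\subset\St(s)$, and this forces $s=v$.

For (2), pick $s\in S$. The graph $\Gamma\setminus\St(s)$ is nonempty, since $s$ dominates no vertex, so it is connected. This settles the case $S=\{s\}$. Otherwise pick $t\in S\setminus\{s\}$. Each vertex of $\lk(s)$ has a neighbor outside $\St(s)$, since it is not dominated by $s$. Likewise $s$ has a neighbor outside $\St(t)$, and hence outside $Z$. So every vertex of $\Gamma\setminus Z$ is joined to $\Gamma\setminus\St(s)$ within $\Gamma\setminus Z$.
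\end{proof}

\subsection{\texorpdfstring{Pro-$\C$}{Pro-C} right-angled Artin groups}
Write $G=G_\Gamma$. For $S\subset\Gamma$, let $G_S$ be the subgroup generated by $S$. Killing the other generators gives a retraction $r_S\colon G\to G_S$. In particular, $G_S$ is the pro-$\C$ completion of $A_S$. The \emph{vertex groups} $G_v$ are isomorphic to $\Z_\C$. A \emph{standard coset} is a set $gG_S$.

Since $r_Sr_T=r_{S\cap T}$, we have $G_S\cap G_T=G_{S\cap T}$. So for every $g\in G$ there is a least set $S$ with $g\in G_S$, the \emph{support} of $g$.

\begin{lem}\label{l:basic}
Let $S,T\subset\Gamma$.
\begin{enumerate}
\item A subgroup which is conjugate into $G_S$ and into $G_T$ is conjugate into $G_{S\cap T}$.
\item If $|S|\ge2$, every open subgroup of $G_S$ has a pro-$p$ subgroup which is not procyclic.
\item If $S$ consists of two nonadjacent vertices, every open subgroup of $G_S$ has a pro-$p$ subgroup $P$ such that $[P,P]$ is nonabelian.
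\end{enumerate}
\end{lem}

\begin{proof}
For (1), we may assume that the subgroup $H$ lies in $G_S\cap hG_Th^{-1}$. Then $H=r_S(H)\le r_S(h)G_{S\cap T}r_S(h)^{-1}$.

A surjection from a profinite group to a pro-$p$ group remains surjective on a Sylow $p$-subgroup. In (2), the given subgroup maps onto an open subgroup of $\Z_p^{S}$, which is not procyclic. In (3), it maps onto an open subgroup of the free pro-$p$ group of rank two. Such a group is free pro-$p$ of rank at least two, so it is not metabelian.
\end{proof}

\subsection{Profinite trees and standard cosets}
For each vertex $v$, the group $G$ is the pro-$\C$ HNN extension of $G_{\Gamma\setminus v}$ whose stable letter $v$ centralizes $G_{\lk(v)}$. Let $T_v$ be the standard graph of this extension. Its vertex space is $G/G_{\Gamma\setminus v}$ and its edge space is $G/G_{\lk(v)}$. The edge $gG_{\lk(v)}$ joins $gG_{\Gamma\setminus v}$ to $gvG_{\Gamma\setminus v}$.

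The profinite graph $T_v$ is a $\C$-tree \cite[Section 6.3]{Rib17}. A \emph{subtree} is a nonempty closed subgraph which is connected in the profinite sense, meaning that all its finite quotient graphs are connected. Subtrees are again $\C$-trees. We use the following facts from \cite[Sections 2.1, 2.4 and 4.1]{Rib17}.
\begin{enumerate}
\item[(T1)] A nonempty intersection of subtrees is a subtree, and so is the union of two subtrees which meet. In particular, two vertices $t,t'$ lie in a smallest subtree $[t,t']$.
\item[(T2)] In a subtree with more than one vertex, every vertex is an endpoint of an edge of that subtree. (This uses that the edge space is closed.)
\item[(T3)] The fixed set of a subgroup of $G$ is empty or a subtree.
\item[(T4)] A subgroup of $G$ which fixes no vertex has an invariant subtree that is contained in all of its invariant subtrees.
\item[(T5)] A pro-$p$ group which acts freely on a $\C$-tree is a free pro-$p$ group.
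\end{enumerate}

Finitely many pairwise intersecting subtrees have a common vertex. Indeed, if $D_1,D_2,D_3$ meet pairwise, then $(D_1\cup D_2)\cap D_3$ is connected by (T1). So the closed subgraphs $D_1\cap D_3$ and $D_2\cap D_3$ meet. The general case follows by induction.

A standard coset $X=gG_S$ determines a subtree $T_v(X)$, whose vertex set is the image of $X$ in $G/G_{\Gamma\setminus v}$. If $v\notin S$, it is a single vertex. If $v\in S$, its edges are the cosets $xG_{\lk(v)}$ with $x\in X$, and it is a copy of the standard tree of $G_S$ associated with $v$.

\begin{lem}\label{l:helly}
Let $X_1,\dots,X_n$ be standard cosets. Suppose that for every $v\in\Gamma$ the subtrees $T_v(X_i)$ meet pairwise. Then $\bigcap_iX_i\ne\emptyset$.
\end{lem}

\begin{proof}
We induct on the number of generators, starting from the trivial group. Fix $v$. The subtrees $T_v(X_i)$ have a common vertex. After a left translation we may therefore write $X_i=h_iG_{S_i}$ with $h_i\in G_{\Gamma\setminus v}$. Put $r=r_{\Gamma\setminus v}$. Then $r(X_i)=h_iG_{S_i\setminus v}$ is a standard coset of $G_{\Gamma\setminus v}$, and it is contained in $X_i$.

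Let $u\ne v$. For each pair $i,j$, the hypothesis gives $x_i\in X_i$ and $x_j\in X_j$ with $x_i^{-1}x_j\in G_{\Gamma\setminus u}$. Then $r(x_i)^{-1}r(x_j)\in G_{\Gamma\setminus\{u,v\}}$. So the cosets $r(X_i)$ satisfy the hypothesis in $G_{\Gamma\setminus v}$, and they have a common point by induction.
\end{proof}

\section{Recognizing vertex groups}\label{s:vertex}
In this section $\Gamma$ is arbitrary and $G=G_\Gamma$.

\subsection{Centralizers}
We say that $g$ \emph{fills} $G_S$ if $g\in G_S$ and $g$ is not conjugate into $G_T$ for any $T\subsetneq S$. Every element has a conjugate which fills some $G_S$. By Lemma \ref{l:basic}(1), if $g$ fills $G_S$ and is conjugate into $G_T$, then $S\subset T$.

Centralizers in $G$ are described in \cite{CPZ25}. We include a proof of the part we need.

\begin{lem}\label{l:cent}
Suppose that $g\ne1$ fills $G_S$.
\begin{enumerate}
\item $C_G(g)\le G_S\times G_{S^\perp}$.
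\item If $g$ is a $p$-element and $P\le C_G(g)$ is a pro-$p$ group, then $[P,P]\le G_{S^\perp}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $w\notin S\cup S^\perp$. Then $g$ fixes the vertex $G_{\Gamma\setminus w}$ of $T_w$. It fixes no edge, because $S\not\subset\lk(w)$. By (T2) and (T3), it fixes no other vertex. Hence $C_G(g)\le G_{\Gamma\setminus w}$. Now intersect over all such $w$.

(2) The subgroup $Q\le G_S$ generated by $r_S(P)$ and $g$ is a pro-$p$ group in which $g$ is central. By (1), it is enough to show that $Q$ is abelian.

Let $v\in S$. Then $g$ fixes no vertex of $T_v$. Let $D$ be the smallest $g$-invariant subtree, given by (T4). It is invariant under $Q$. Let $N$ be the kernel of the action of $Q$ on $D$. If $x\in Q$ fixes a vertex or an edge of $D$, then the fixed set of $x$ is a $g$-invariant subtree, so $x\in N$. Thus $Q/N$ acts freely on $D$, and it is a free pro-$p$ group by (T5). The image of $g$ is central and nontrivial, so $Q/N$ is procyclic.

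It follows that $[Q,Q]\le N$, and so $[Q,Q]$ is conjugate into $G_{\Gamma\setminus v}$. This holds for every $v\in S$, while $[Q,Q]\le G_S$. By Lemma \ref{l:basic}(1), $[Q,Q]$ is trivial.
\end{proof}

A nontrivial element of $G_v$ fills $G_v$, so we obtain the following.

\begin{cor}\label{c:cent}
If $1\ne g\in G_v$, then $C_G(g)=C_G(G_v)=G_{\St(v)}$.
\end{cor}

\subsection{Vertex groups inside open subgroups}
Let $U\le G$ be open and let $g\in U$. Let $D_U(g)$ be the subgroup generated by the groups $[P,P]$, where $P$ ranges over the pro-$p$ subgroups of $C_U(g)$. Put
\[
E_U(g)=C_U(D_U(g)).
\]
This definition refers only to the profinite group $U$ and the element $g$.

\begin{prop}\label{p:recognize}
For a nontrivial $p$-element $g\in U$, the following are equivalent.
\begin{enumerate}
\item Every pro-$p$ subgroup of $E_U(g)$ is procyclic.
\item The element $g$ is conjugate in $G$ into $G_v$ for some undominated vertex $v$.
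\end{enumerate}
\end{prop}

\begin{proof}
Conjugating $U$ and $g$ together, we may assume that $g$ fills some $G_S$.

Assume (1). By Lemma \ref{l:cent}(2) we have $D_U(g)\le G_{S^\perp}$, so $U\cap G_S\le E_U(g)$. By Lemma \ref{l:basic}(2), $S$ is a single vertex $v$. If some $w$ dominated $v$, then $G_{\{v,w\}}$ would centralize $G_{\lk(v)}$. We would get $U\cap G_{\{v,w\}}\le E_U(g)$, again contradicting Lemma \ref{l:basic}(2).

Assume (2), so that $g\in G_v$ with $v$ undominated. Let $x\in E_U(g)$ be a $p$-element. It suffices to prove that $x\in G_v$, that is, that $x\in G_{\Gamma\setminus w}$ for each $w\ne v$.

Since $w$ does not dominate $v$, there is $a\in\lk(v)\setminus\St(w)$. Since $a$ does not dominate $v$, there is $b\in\lk(v)\setminus\St(a)$. Put $T=\{a,b\}$. By Lemma \ref{l:basic}(3), there is a pro-$p$ group $P\le U\cap G_T$ with $[P,P]$ nonabelian. As $P\le C_U(g)$, the element $x$ centralizes $[P,P]$.

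A nontrivial element of $[P,P]$ is killed by $r_a$ and $r_b$, so it fills $G_T$. Lemma \ref{l:cent}(1) therefore gives $x\in G_T\times G_{T^\perp}$. The $p$-element $r_T(x)$ also centralizes $[P,P]$. But Lemma \ref{l:cent}(2), applied to the edgeless graph $T$, shows that the centralizer in $G_T$ of a nontrivial $p$-element has only abelian pro-$p$ subgroups. Hence $r_T(x)=1$, and $x\in G_{T^\perp}\le G_{\lk(a)}\le G_{\Gamma\setminus w}$.
\end{proof}

\section{From commensurations to isomorphisms}\label{s:iso}

\subsection{The \texorpdfstring{pro-$\C$}{pro-C} extension graph}
In this subsection $\Gamma$ is still arbitrary.

\begin{definition}
The graph $\PP(\Gamma)$ has as vertices the subgroups
\[
v_c=cG_vc^{-1}\qquad(v\in\Gamma,\ c\in G).
\]
Two distinct vertices are adjacent if they commute. The \emph{type} of $v_c$ is $v$. The \emph{chamber} at $c\in G$ is $\Gamma_c=\{v_c\mid v\in\Gamma\}$. The \emph{carrier} of a vertex $x$ is $X(x)=\{c\in G\mid x\in\Gamma_c\}$.
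\end{definition}

We regard $\PP(\Gamma)$ as an ordinary graph, without topology, on which $G$ acts by conjugation. Types are well defined, because $r_w(v_c)\ne1$ only when $w=v$.

\begin{lem}\label{l:ext}
\leavevmode
\begin{enumerate}
\item Distinct vertices of $\PP(\Gamma)$ intersect trivially, and $X(v_c)=cG_{\St(v)}$.
\item Two vertices are adjacent if and only if their types are adjacent and they lie in a common chamber. More precisely, if $v_c$ and $w_{ch}$ are adjacent, they lie in the chamber at $c\,r_{\St(v)}(h)$.
\end{enumerate}
In particular, every chamber is an induced copy of $\Gamma$.
\end{lem}

\begin{proof}
We may assume $c=1$. Suppose $1\ne g\in G_v\cap hG_wh^{-1}$. Applying $r_v$ gives $w=v$ and $h^{-1}gh=r_v(h^{-1}gh)=g$. By Corollary \ref{c:cent}, $h\in G_{\St(v)}$. This proves (1).

Suppose that $G_v$ and $hG_wh^{-1}$ are adjacent. Then $hG_wh^{-1}\le G_{\St(v)}$, so this subgroup equals its image under $r=r_{\St(v)}$. Hence $w\in\St(v)$ and $w_h=w_{r(h)}$. Also $G_v=v_{r(h)}$, so $w\ne v$. The converse in (2) is clear.
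\end{proof}

\begin{lem}\label{l:edge}
Let $y$ be a vertex of $\PP(\Gamma)$. The edge $hG_{\lk(w)}$ of $T_w$ lies in $T_w(X(y))$ if and only if $y\in\St(w_h)$.
\end{lem}

\begin{proof}
Let $a$ be the type of $y$. If $w\notin\St(a)$, both conditions fail. Suppose $w\in\St(a)$. Then the first condition says that $X(y)$ meets $hG_{\lk(w)}$. Since $X(y)G_w=X(y)$, this holds exactly when $X(y)$ meets $hG_{\St(w)}=X(w_h)$. Now apply Lemma \ref{l:ext}(2).
\end{proof}

The next statement is a pro-$\C$ counterpart of the separation argument in \cite[Section 4.2]{Hua17}.

\begin{prop}\label{p:chamber}
Let $Y$ be a finite set of vertices of $\PP(\Gamma)$. Suppose that $Y\setminus\St(x)$ is connected for every vertex $x$ of $\PP(\Gamma)$. Then $Y$ lies in a chamber.
\end{prop}

\begin{proof}
We must show that the carriers of the vertices of $Y$ have a common point. Fix $w\in\Gamma$ and write $T(y)=T_w(X(y))$. By Lemma \ref{l:helly}, it suffices to show that $T(y)$ meets $T(y')$ for all $y,y'\in Y$.

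Suppose that they are disjoint, and pick vertices $t\in T(y)$ and $t'\in T(y')$. The connected graph $[t,t']$ is not contained in $T(y)\sqcup T(y')$. By (T2), it has an edge $e=hG_{\lk(w)}$ outside this union. By Lemma \ref{l:edge}, neither $y$ nor $y'$ lies in $\St(w_h)$. So there is a path $y=y_0,\dots,y_k=y'$ in $Y\setminus\St(w_h)$.

Consecutive carriers meet by Lemma \ref{l:ext}(2), so $\bigcup_iT(y_i)$ is a subtree. It contains $t$ and $t'$, and therefore contains $e$. Lemma \ref{l:edge} now puts some $y_i$ in $\St(w_h)$, a contradiction.
\end{proof}

\subsection{Reconstruction of chambers}\label{ss:reconstruct}
From now on $\Gamma$ is rigid and $\Lambda$ is arbitrary. Write $G=G_\Gamma$ and $G'=G_\Lambda$. Let
\[
f\colon U\to U'
\]
be an isomorphism between open subgroups of $G$ and $G'$.

\begin{lem}\label{l:induced}
The map $f$ induces an isomorphism $f_*$ from $\PP(\Gamma)$ onto the subgraph of $\PP(\Lambda)$ induced by the vertices of undominated type. For every $u\in U$ and every vertex $x$, we have $f_*(uxu^{-1})=f(u)f_*(x)f(u)^{-1}$ and
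\begin{equation}\label{e:cent}
f(C_U(x))=C_{U'}(f_*(x)).
\end{equation}
\end{lem}

\begin{proof}
Given $x$, choose a nontrivial $p$-element $g\in x\cap U$. No vertex of $\Gamma$ is dominated. So Proposition \ref{p:recognize}, applied to $U$ and to $U'$, shows that $f(g)$ lies in a vertex of $\PP(\Lambda)$ of undominated type. This vertex is unique by Lemma \ref{l:ext}(1), and we call it $f_*(x)$.

Any two nontrivial pro-$p$ subgroups of $\Z_\C$ intersect nontrivially. Hence $f_*(x)$ does not depend on $g$, and $f_*$ is injective. Applying Proposition \ref{p:recognize} in the other direction shows that every vertex of undominated type is in the image. Equivariance follows from the definition.

By Corollary \ref{c:cent}, a vertex has the same centralizer as each of its nontrivial elements. This gives \eqref{e:cent}. It also shows that $x$ and $y$ commute if and only if $f_*(x)$ and $f_*(y)$ do.
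\end{proof}

We call a coset $cG_v$ a \emph{panel}.

\begin{prop}\label{p:phi}
For each $c\in G$ there is a unique $\varphi(c)\in G'$ such that $f_*(\Gamma_c)\subset\Lambda_{\varphi(c)}$. The map $\varphi\colon G\to G'$ has the following properties.
\begin{enumerate}
\item $\varphi(uc)=f(u)\varphi(c)$ for all $u\in U$. In particular, $\varphi$ is continuous and has finite fibers.
\item If $f_*(v_c)$ has type $w$, then $\varphi(cG_v)\subset\varphi(c)G'_w$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $x'$ be any vertex of $\PP(\Lambda)$. Choose $1\ne z\in x'\cap U'$, and let $S\neq\emptyset$ be the support of $c^{-1}f^{-1}(z)c$. For $a\in\Gamma$, Corollary \ref{c:cent} and \eqref{e:cent} give
\[
f_*(a_c)\in\St(x')\iff f^{-1}(z)\in C_U(a_c)\iff S\subset\St(a).
\]
Thus $f_*(\Gamma_c)\setminus\St(x')$ is isomorphic to $\Gamma\setminus\bigcap_{s\in S}\St(s)$, which is connected by Lemma \ref{l:graph}(2). By Proposition \ref{p:chamber}, the set $f_*(\Gamma_c)$ lies in a chamber.

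Let $w(a)$ be the type of $f_*(a_c)$. These types are distinct, since a chamber has one vertex of each type. Fix $v\in\Gamma$. We claim that
\begin{equation}\label{e:panel}
f_*(a_c)\in\Lambda_{c'}\cap\Lambda_{d'}\ \text{ for all }a\in\St(v)
\quad\Longrightarrow\quad d'\in c'G'_{w(v)}.
\end{equation}
Indeed, put $T=\bigcap_{a\in\St(v)}\St(w(a))$. This set contains $w(v)$, and $d'\in c'G'_T$ by Lemma \ref{l:ext}(1). The group $c'G'_Tc'^{-1}$ centralizes $f_*(a_c)$ for all $a\in\St(v)$. By \eqref{e:cent} and Lemma \ref{l:graph}(1),
\[
f^{-1}\bigl(U'\cap c'G'_Tc'^{-1}\bigr)\le\bigcap_{a\in\St(v)}cG_{\St(a)}c^{-1}=cG_vc^{-1}.
\]
So $G'_T$ has a procyclic open subgroup. By Lemma \ref{l:basic}(2), $T=\{w(v)\}$. This proves \eqref{e:panel}.

Applying \eqref{e:panel} to two different vertices $v$ shows that $\varphi(c)$ is unique. The identity in (1) follows from uniqueness and the equivariance of $f_*$. It shows that $\varphi$ is continuous and injective on each of the finitely many open cosets $Uc$. Finally, if $d\in cG_v$, then $a_d=a_c$ for all $a\in\St(v)$. So (2) follows from \eqref{e:panel}.
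\end{proof}

\begin{proof}[Proof of Theorem \ref{t:iso}]
Suppose that the completions are commensurable. If one graph is a point, so is the other, by Lemma \ref{l:basic}(2). Otherwise both are rigid. By Proposition \ref{p:phi}, each is then isomorphic to an induced subgraph of the other, so they are isomorphic. The converse is clear.
\end{proof}

\subsection{Automorphisms of the completion}

\begin{proof}[Proof of Theorem \ref{t:aut}]
Take $\Lambda=\Gamma$ above. Counting vertices gives $f_*(\Gamma_c)=\Gamma_{\varphi(c)}$. By uniqueness, the map associated with $f^{-1}$ is inverse to $\varphi$. By Proposition \ref{p:phi}(1), $\varphi$ induces a bijection $U\backslash G\to U'\backslash G$. This proves (1).

Now let $f$ be an automorphism of $G$. After composing with an inner automorphism, we may assume that $f_*$ preserves $\Gamma_1$. After composing with a graph automorphism, we may assume that it fixes every $G_v$. By \eqref{e:cent}, $f$ preserves $G_{\St(v)}$. The center of this group is $G_v$, by Corollary \ref{c:cent} and Lemma \ref{l:graph}(1). Thus $f(v)=v^{\lambda_v}$ with $\lambda_v\in\Z_\C^\times$.

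Conversely, any choice of units $\lambda_v$ defines an automorphism of $G$. So $(\Z_\C^\times)^n\rtimes\aut(\Gamma)$ maps onto $\out(G)$. It acts faithfully on the abelianization $\Z_\C^n$, so the map is injective.
\end{proof}

\section{Commensurations and finite index subgroups}\label{s:index}
We keep the notation of Section \ref{ss:reconstruct}. After shrinking $U$, we assume that $U'$ is normal in $G'$. Let $B\le G$ and $B'\le G'$ be the abstract subgroups generated by the vertex groups. They are dense. A subset of $G$ is a union of left cosets of $B$ exactly when it contains every panel that it meets.

\subsection{Preservation of the extension graph}

\begin{prop}\label{p:onto}
No vertex of $\Lambda$ is dominated. Hence $f_*\colon\PP(\Gamma)\to\PP(\Lambda)$ is an isomorphism.
\end{prop}

\begin{proof}
Let $S$ be the set of undominated vertices of $\Lambda$. The set $\varphi^{-1}(\varphi(1)G'_S)$ is closed and contains $1$. By Lemma \ref{l:induced} and Proposition \ref{p:phi}(2), it contains every panel that it meets. So it contains $B$, and therefore equals $G$. Thus
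\[
U'\varphi(1)=\varphi(U)\subset\varphi(1)G'_S,
\]
and $G'_S$ is open. For $w\notin S$, the infinite group $G'_w$ would meet $G'_S$ trivially. Hence $S=\Lambda$.
\end{proof}

\subsection{Fibers of the chamber map}
We now let $G'$ act on the chambers of $\PP(\Gamma)$, as is done for discrete groups in \cite[Section 5.2]{Hua17}. For $g\in G'$, the automorphism $f_*^{-1}\circ g\circ f_*$ of $\PP(\Gamma)$ is induced by the automorphism $u\mapsto f^{-1}(gf(u)g^{-1})$ of $U$. Apply Proposition \ref{p:phi} to this automorphism of $U$, with both graphs equal to $\Gamma$. For each $c\in G$ we obtain a unique $g\cdot c\in G$ such that
\[
f_*(\Gamma_{g\cdot c})=g\,f_*(\Gamma_c)\,g^{-1}.
\]
This defines an action of $G'$ on the set $G$ which takes panels into panels. By uniqueness,
\begin{equation}\label{e:action}
\varphi(g\cdot c)=g\varphi(c)\quad\text{and}\quad f(u)\cdot c=uc
\qquad(g\in G',\ u\in U).
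\end{equation}
In particular, the finite set $K=\varphi^{-1}(1)$ meets each $G'$-orbit exactly once.

\begin{lem}\label{l:fiber}
\leavevmode
\begin{enumerate}
\item $\bigcup_{c\in K}f_*(\Gamma_c)=\Lambda_1$.
\item Suppose $c\in K$ and $f_*(v_c)=G'_w$. Then $cG_v=G'_w\cdot(K\cap cG_v)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The union lies in $\Lambda_1$ by the definition of $K$. Conversely, let $w\in\Lambda$. By Proposition \ref{p:onto}, we have $G'_w\in f_*(\Gamma_d)$ for some $d\in G$. Then $G'_w\in\Lambda_{\varphi(d)}$, so $\varphi(d)$ normalizes $G'_w$. The point $c=\varphi(d)^{-1}\cdot d$ lies in $K$, and $G'_w\in f_*(\Gamma_c)$.

(2) By Lemmas \ref{l:graph}(1) and \ref{l:ext}(1), the panel $cG_v$ consists of those $d$ for which $\Gamma_d$ contains all the vertices $a_c$ with $a\in\St(v)$. The group $G'_w$ centralizes the images of these vertices under $f_*$. So it preserves $cG_v$. For $d\in cG_v$, Proposition \ref{p:phi}(2) gives $\varphi(d)\in G'_w$, and then $\varphi(d)^{-1}\cdot d\in K\cap cG_v$.
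\end{proof}

The next proposition shows that any two points of $K$ are joined by a finite chain of panels.

\begin{prop}\label{p:gallery}
For $c_0\in K$, we have $B'\cdot K=c_0B$.
\end{prop}

\begin{proof}
Put $K_0=K\cap c_0B$. By Lemma \ref{l:fiber}(2), every panel which meets $K_0$ lies in $B'\cdot K_0$. The action takes panels into panels. So each of the sets $B'\cdot K_0$ and $G'\cdot K_0$ contains every panel that it meets. Both therefore contain $c_0B$.

By \eqref{e:action}, the set $G'\cdot K_0$ is a union of cosets $Uc$, so it is closed. As $c_0B$ is dense, $G'\cdot K_0=G$. Since $K$ meets each orbit only once, we conclude that $K_0=K$. Thus
\[
K\subset c_0B\subset B'\cdot K.
\]

It remains to show that each $G'_w$ maps $c_0B$ into itself. An element of $G'_w$ maps $c_0B$ into a single left coset of $B$, since it takes panels into panels. By the two parts of Lemma \ref{l:fiber}, it preserves some panel $cG_v$ with $c\in K$. This panel lies in $c_0B$, so the coset in question is $c_0B$.
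\end{proof}

Let $\QQ(\Gamma)$ be the subgraph of $\PP(\Gamma)$ induced by $\bigcup_{b\in B}\Gamma_b$. Define $\QQ(\Lambda)$ in the same way, using $B'$.

\begin{cor}\label{c:Q}
The graphs $\QQ(\Gamma)$ and $\QQ(\Lambda)$ are isomorphic.
\end{cor}

\begin{proof}
By Proposition \ref{p:gallery} and Lemma \ref{l:fiber}(1),
\[
f_*\Bigl(\bigcup_{c\in c_0B}\Gamma_c\Bigr)
=\bigcup_{g\in B'}\bigcup_{c\in K}g\,f_*(\Gamma_c)\,g^{-1}
=\bigcup_{g\in B'}\Lambda_g .
\]
So conjugation by $c_0$, followed by $f_*$, is the required isomorphism.
\end{proof}

\subsection{Return to the discrete groups}
The \emph{extension graph} $\Gamma^e$ of \cite{KK13} has as vertices the conjugates in $A_\Gamma$ of the generators. Distinct vertices are adjacent when they commute. We will use the following result.

\begin{thm}[{\cite[Theorem 1.2]{Hua17}}]\label{t:huang}
If $\out(A_\Gamma)$ is finite and $\Lambda^e\cong\Gamma^e$, then $A_\Lambda$ embeds in $A_\Gamma$ with finite index.
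\end{thm}

Let $R=(R_v)_{v\in\Gamma}$ be a family of countably infinite abstract subgroups $R_v\le G_v$. For $S\subset\Gamma$, let $B_S(R)$ be the abstract subgroup generated by the $R_v$ with $v\in S$, and put $B(R)=B_\Gamma(R)$. Let $\QQ(\Gamma,R)$ be the subgraph of $\QQ(\Gamma)$ induced by $\bigcup_{b\in B(R)}\Gamma_b$.

It is known that the extension graph of a graph product depends only on the graph and the cardinalities of the vertex groups; see for instance \cite[Section 2]{AGH26}. We need the following form of this fact, which holds for every defining graph.

\begin{lem}\label{l:countable}
For every such family $R$, we have $\QQ(\Gamma,R)\cong\Gamma^e$.
\end{lem}

\begin{proof}
We use Green's normal form theorem \cite{Gre90}. Every element of a graph product is represented by a reduced word in nontrivial elements of the vertex groups, called syllables. This word is unique up to interchanging consecutive syllables of adjacent types. Whether a word is reduced depends only on its sequence of types.

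We first check that $B(R)$ is the graph product of the $R_v$. Given a nonempty reduced word, choose finite continuous quotients of the groups $G_v$ in which all its syllables survive. The word is then nontrivial in the graph product of these quotients. A graph product of groups in $\C$ is residually $\C$ by \cite{BF16}; for all finite groups and for $p$-groups this is in \cite{Gre90}. So the word survives in a further quotient belonging to $\C$. The resulting maps on the $G_v$ are continuous and extend to $G$. Hence the word is nontrivial in $G$.

The retraction $r_S$ maps $B(R)$ onto $B_S(R)$, so $B(R)\cap G_S=B_S(R)$. Lemma \ref{l:ext} therefore gives the following description of $\QQ(\Gamma,R)$. Its vertices of type $v$ correspond to the left cosets of $B_{\St(v)}(R)$ in $B(R)$. Two vertices are adjacent exactly when their types are adjacent and their cosets meet.

Let $R^*$ be another family, and choose bijections $R_v\to R_v^*$ preserving the identity. Applying them to the syllables of reduced words defines a bijection $\theta\colon B(R)\to B(R^*)$. Each coset of $R_v$ has a representative $b$ none of whose reduced words ends in a syllable of type $v$. Appending such a syllable then gives a reduced word, so $\theta(bR_v)=\theta(b)R_v^*$. Consequently $\theta$ takes left cosets of $B_S(R)$ onto left cosets of $B_S(R^*)$, for every $S$. It follows that $\QQ(\Gamma,R)\cong\QQ(\Gamma,R^*)$.

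Finally, take $R_v^*=\{v^k\mid k\in\Z\}$. Then $B(R^*)=A_\Gamma$. By Lemma \ref{l:ext}(1) and Corollary \ref{c:cent}, the map $bvb^{-1}\mapsto v_b$ is an isomorphism $\Gamma^e\to\QQ(\Gamma,R^*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The closure of a finite index subgroup of $A_\Gamma$ in $\widehat A_\Gamma$ is open, and is isomorphic to the profinite completion of that subgroup. So $(3)\Rightarrow(4)$. The implications $(4)\Rightarrow(1)\Rightarrow(2)$ are immediate.

Assume (2). If $\Gamma$ is a point, then so is $\Lambda$, by Lemma \ref{l:basic}(2). Otherwise $\Gamma$ is rigid, and Corollary \ref{c:Q} gives an isomorphism $\psi\colon\QQ(\Gamma)\to\QQ(\Lambda)$.

Every element of $B$ is a finite product of elements of vertex groups. Hence any family $R$ can be enlarged so that $\QQ(\Gamma,R)$ contains a prescribed countable subset of $\QQ(\Gamma)$. The same holds for $\Lambda$. We may therefore choose increasing sequences of families $R^{(i)}$ for $\Gamma$ and $R'^{(i)}$ for $\Lambda$ with
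\[
\psi\bigl(\QQ(\Gamma,R^{(i)})\bigr)\subset\QQ(\Lambda,R'^{(i)})\subset\psi\bigl(\QQ(\Gamma,R^{(i+1)})\bigr).
\]
Let $R$ and $R'$ be their unions, taken vertex by vertex. These are again families of countably infinite subgroups, and $\psi$ maps $\QQ(\Gamma,R)$ onto $\QQ(\Lambda,R')$. By Lemma \ref{l:countable}, $\Gamma^e\cong\Lambda^e$. Theorem \ref{t:huang} now gives (3).
\end{proof}

\end{document}
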